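\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lC}{\mathsf{C}}
\newcommand{\lI}{\mathsf{I}}
\newcommand{\lM}{\mathsf{M}}
\newcommand{\lP}{\mathsf{P}}
\newcommand{\lT}{\mathsf{T}}
\newcommand{\lU}{\mathsf{U}}

\title{The undecidability of heroic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of oriented graphs is heroic if excluding its members as induced subdigraphs bounds the (di)chromatic number.
Aboulker, Charbit, and Naserasr asked for a description of all finite heroic sets, in the spirit of the Gy\'arf\'as--Sumner conjecture and the characterization of heroes in tournaments.
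We show that there is no effective description: recognizing finite heroic sets is undecidable, and in fact $\Sigma^0_2$-complete.
This holds already for oriented graphs with no stable set of size three, where excluding a single tournament bounds the chromatic number exactly when it does so in tournaments.
We prove the same for the problem of deciding whether a finite set of excluded digraphs forces an acyclic set of linear size.
For tournaments themselves, we show that no finite list of obstructions characterizes the finite heroic sets.
\end{abstract}

\section{Introduction}

Which induced substructures must be excluded in order to bound the chromatic number?
For graphs, the expected answer is short.
Gy\'arf\'as~\cite{Gya75} and Sumner~\cite{Sum81} conjectured that excluding a finite set of graphs bounds the chromatic number if and only if the set contains a complete graph and a forest.

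For one excluded tournament, the answer is known.
Berger, Choromanski, Chudnovsky, Fox, Loebl, Scott, Seymour, and Thomass\'e~\cite{BCC13} gave a recursive construction of all \emph{heroes}, the tournaments whose exclusion bounds the chromatic number of a tournament.
For some heroes much more can be said.
Kim, LaGrange, Rundstr\"om, Sadhukhan, and Spirkl~\cite{KLRSS25} described all tournaments that exclude the five-vertex hero $\Delta(1,2,2)$.
They deduced the optimal bounds $3$ for the chromatic number and $3n/7$ for the order of a largest transitive subtournament.

One would like to know, for any finite set of excluded digraphs, whether bounds of these two kinds exist.
In this paper we prove that no algorithm can tell, even for digraphs that are very close to being tournaments.

\subsection{Main results}

An \emph{oriented graph} is a digraph with no loops and at most one edge between any two vertices.
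Its \emph{chromatic number} $\chi(D)$, also called its dichromatic number, is the least number of acyclic sets that partition $V(D)$.
We write $\vec{\alpha}(D)$ for the size of a largest acyclic set.
For a set $\F$ of oriented graphs, $D$ is \emph{$\F$-free} if it has no induced subdigraph isomorphic to a member of $\F$.
The set $\F$ is \emph{heroic} if $\F$-free oriented graphs have bounded chromatic number.

Aboulker, Charbit, and Naserasr~\cite[Problem~1.2]{ACN21} asked which finite sets are heroic.
(They allow directed cycles of length two; our setting is the special case in which this cycle is excluded.)
Our main result settles the algorithmic complexity of their problem.
Let $\overline{K_3}$ be the digraph with three vertices and no edges.

\begin{theorem}\label{Thm:main}
It is undecidable whether a given finite set $\F$ of oriented graphs is heroic.
More precisely, this problem is $\Sigma^0_2$-complete, even when restricted to sets $\F$ that contain $\overline{K_3}$.
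\end{theorem}

Here a property is $\Sigma^0_2$ if it can be written as $\exists a\,\forall b\,\varphi$ with $\varphi$ decidable, and $\Pi^0_2$ if its negation can.
Being heroic is $\Sigma^0_2$ by its definition, so Theorem~\ref{Thm:main} says that the logical form of this definition cannot be simplified.
We derive the theorem from the following stronger statement.

\begin{theorem}\label{Thm:gap}
There is an algorithm that, given a Turing machine $\mathcal{M}$, outputs a finite set $\F$ of oriented graphs with $\overline{K_3}\in\F$ such that the following hold.
\begin{enumerate}
\item If $\mathcal{M}$ halts on only finitely many inputs, then $\F$ is heroic.
\item Otherwise, for every $\varepsilon>0$ there is a nonempty $\F$-free oriented graph $D$ with $\vec{\alpha}(D)\le\varepsilon|V(D)|$.
\end{enumerate}
\end{theorem}

As an application, we rule out both forms of answer mentioned above: a recursive construction, as for heroes, and a list of classes that must be met, as in the Gy\'arf\'as--Sumner conjecture.

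\begin{corollary}\label{Cor:applications}
The following hold for finite sets $\F$ of oriented graphs with $\overline{K_3}\in\F$.
\begin{enumerate}
\item No algorithm enumerates the heroic sets, and none enumerates the sets that are not heroic.
\item There is no sequence $\mathcal{C}_1,\mathcal{C}_2,\ldots$ of classes, with $\{(i,D):D\in\mathcal{C}_i\}$ computably enumerable, such that $\F$ is heroic if and only if it meets every $\mathcal{C}_i$.
\item There is no computable function $f$ such that $\chi(D)\le f(\F)$ whenever $\F$ is heroic and $D$ is $\F$-free.
\item It is $\Sigma^0_2$-complete to decide whether there is $\varepsilon>0$ such that $\vec{\alpha}(D)\ge\varepsilon|V(D)|$ for all $\F$-free $D$.
\end{enumerate}
\end{corollary}

Our proof stores a computation in the non-adjacent pairs of a digraph, so it does not prove undecidability for tournaments; that case remains open.
We do show that tournaments admit no criterion with finitely many classes.
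Say that a set $\F$ of tournaments is \emph{heroic for tournaments} if $\F$-free tournaments have bounded chromatic number.

\begin{theorem}\label{Thm:tournaments}
There are finite sets $\F_2,\F_3,\ldots$ of tournaments such that no $\F_p$ is heroic for tournaments, but $\F_p\cup\F_q$ is heroic for tournaments whenever $p\ne q$.
Consequently, there is no finite list of classes $\mathcal{C}_1,\ldots,\mathcal{C}_t$ such that a finite set of tournaments is heroic for tournaments if and only if it meets every $\mathcal{C}_i$.
\end{theorem}

Here is the idea behind Theorem~\ref{Thm:gap}.
Copies of a fixed hero mark some edges as \emph{heavy}.
Large chromatic number yields an infinite non-backtracking walk of heavy edges that starts with a long directed path.
Finitely many rules force the non-adjacent pairs along this walk to record the run of a machine.
A finite digraph cannot hold the entire record, but the rules let the record stop only at a \emph{checkpoint} of the run, and only beyond the directed path.
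Thus, unbounded chromatic number requires infinitely many checkpoints.
Conversely, a record that stops at a late checkpoint can be written on any suitable graph of large girth.

\subsection{Previous results on heroic sets}

Harutyunyan, Le, Newman, and Thomass\'e~\cite{HLNT19} proved that excluding a hero bounds the chromatic number of oriented graphs with bounded stability number.
Hence $\{\overline{K_3},S\}$ is heroic, for a tournament $S$, exactly when $S$ is a hero.
Aboulker, Charbit, and Naserasr~\cite{ACN21} conjectured a description of the heroic sets that consist of a hero and an oriented forest.
Counterexamples were found by Aboulker, Aubian, and Charbit~\cite{AAC22} and by Aubian and Kuffner~\cite{AK26}.

For tournaments, Kim and Kim~\cite{KK18} identified three classes that every finite heroic set must meet.
Aboulker, Aubian, Charbit, and Lopes~\cite{AACL23} proposed a tournament version of the Gy\'arf\'as--Sumner conjecture, which is false; see Aubian and Coulomb~\cite{AC26}.
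These counterexamples refute particular descriptions of heroic sets, whereas our results exclude all descriptions of a given form.
We know of no earlier undecidability result for heroic sets.

Several of our tools come from earlier work.
Our heavy edges are a bounded-size variant of those of Klingelhoefer and Newman~\cite{KN24} and Nguyen, Scott, and Seymour~\cite{NSS25}.
The additive identities that generate the powers of two in Section~\ref{Section:rules} are due to Je\.z~\cite{Jez08}, and Je\.z and Okhotin~\cite{JO10} used sums and intersections of sets of integers to simulate cellular automata.
Joining two vertices according to the length of a directed path between them, as in Section~\ref{Section:tournaments}, goes back to Kierstead and Trotter~\cite{KT92}; see also~\cite{BDW24,CHMS23}.

\subsection*{Organization}
Section~\ref{Section:prelim} introduces heavy edges and our model of computation.
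Section~\ref{Section:backedge} contains three lemmas on backedge graphs.
In Section~\ref{Section:rules}, we define the set $\F$ and bound the chromatic number.
In Section~\ref{Section:construction}, we construct digraphs with no large acyclic set and complete the proof of Theorem~\ref{Thm:gap}.
Section~\ref{Section:tournaments} proves Theorem~\ref{Thm:tournaments}, and Section~\ref{Section:applications} proves Theorem~\ref{Thm:main} and Corollary~\ref{Cor:applications}.

\section{Preliminaries}\label{Section:prelim}

\subsection{Graphs, digraphs, and orderings}

Graphs and digraphs are finite, and $[n]=\{1,\ldots,n\}$.
For an undirected graph $G$, the symbols $\chi(G)$ and $\alpha(G)$ denote its usual chromatic number and stability number.
Two vertices of an oriented graph are \emph{non-adjacent} if they are distinct and there is no edge between them in either direction.
A walk $w_0,w_1,\ldots$ is \emph{non-backtracking} if $w_{i+2}\ne w_i$ for all $i$.
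The \emph{length} of a walk is its number of edges.

Let $D$ be an oriented graph with a linear ordering $<$ of its vertices.
An edge from $v$ to $u$ is a \emph{backedge} if $u<v$, and a \emph{forward edge} otherwise.
The backedges, with their directions ignored, form the \emph{backedge graph} on $V(D)$.
A path in an ordered graph is \emph{monotone} if its vertices appear in increasing or in decreasing order; it need not be induced.

\begin{theorem}[Gallai~\cite{Gal68}, Roy~\cite{Roy67}]\label{Thm:GR}
Every orientation of a graph $G$ has a directed path with $\chi(G)$ vertices.
\end{theorem}

\subsection{Heroes and heavy edges}

For disjoint vertex sets, $A\Rightarrow B$ means that there is an edge from each vertex of $A$ to each vertex of $B$.
Let $H$ be the eight-vertex tournament consisting of two vertices $x,y$ and two cyclic triangles $W_1,W_2$, where
\[
x\Rightarrow y\Rightarrow W_1\cup W_2\Rightarrow x \qquad\text{and}\qquad W_1\Rightarrow W_2 .
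\]
We call $xy$ the \emph{special edge} of $H$.
By~\cite{BCC13}, the cyclic triangle is a hero, $S_1\Rightarrow S_2$ is a hero whenever $S_1$ and $S_2$ are, and substituting a hero for one vertex of a cyclic triangle gives a hero.
Thus, $H$ is a hero.

\begin{theorem}[Harutyunyan, Le, Newman, and Thomass\'e~\cite{HLNT19}]\label{Thm:HLNT}
For every hero $S$ and every integer $a$, the $\{S\}$-free oriented graphs with no stable set of size $a$ have bounded chromatic number.
\end{theorem}

Fix a constant $c_0$ such that every $\{\overline{K_3},H\}$-free oriented graph has chromatic number at most $c_0$.
An edge of an oriented graph $D$ is \emph{heavy} if it is the special edge of a copy of $H$ in $D$.
Let $\Gamma(D)$ be the undirected graph on $V(D)$ formed by the heavy edges.
A \emph{heavy walk} is a non-backtracking walk in $\Gamma(D)$.
It is \emph{directed} if it traverses each edge in the direction that the edge has in $D$.

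\begin{lemma}\label{Lemma:heavy}
If $D$ is $\{\overline{K_3}\}$-free, then $\chi(D)\le c_0\,\chi(\Gamma(D))$.
\end{lemma}
\begin{proof}
Every copy of $H$ contains a heavy edge.
Hence each stable set of $\Gamma(D)$ induces a $\{\overline{K_3},H\}$-free subdigraph of $D$.
\end{proof}

\subsection{Arrays and checkpoints}

An \emph{array system} consists of a finite alphabet $\Sigma$, two distinct letters $\#,\star\in\Sigma$, and a map $\delta:\Sigma^2\to\Sigma$.
Its \emph{array} is defined for integers $i,j\ge0$ by
\[
c(i,0)=c(0,j)=\#,\qquad c(i+1,j+1)=\delta\bigl(c(i+1,j),\,c(i,j+1)\bigr).
\]
An integer $k$ is a \emph{checkpoint} if $c(k,k)=\star$.
The next lemma is a standard simulation.

\begin{lemma}\label{Lemma:array}
Given a Turing machine $\mathcal{M}$, one can compute an array system that has infinitely many checkpoints if and only if $\mathcal{M}$ halts on infinitely many inputs.
\end{lemma}
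\begin{proof}
First construct a machine $\mathcal{M}'$ that starts at cell $0$ of a blank two-way tape, marks this cell, and then runs forever, simulating $\mathcal{M}$ on all inputs in parallel.
Whenever one of the simulations halts, $\mathcal{M}'$ visits cell $0$ in a state that it uses for no other purpose.

Write each configuration of $\mathcal{M}'$ as a word over a finite alphabet $\Sigma_0$, where the letter of the scanned cell includes the state.
Let $\star$ be the letter of cell $0$ during the special visits.
The next letter of a cell is a function $g(a,b,d)$ of its present letter $b$ and the letters $a,d$ to its left and right.
At time $t$, all cells other than $-t,\ldots,t$ are blank.

Let $\Sigma=\Sigma_0\cup\Sigma_0^2\cup\{\#\}$, let $\delta(\#,\#)$ be the initial letter of cell $0$, and for $a,b,d\in\Sigma_0$ put
\[
\delta(a,b)=(a,b),\qquad \delta\bigl((a,b),(b,d)\bigr)=g(a,b,d).
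\]
If exactly one argument is $\#$, read it as a blank or as a pair of blanks, to match the other argument.
Define the remaining values arbitrarily.
By induction on $t$, the entries $c(i,j)$ with $i,j\ge1$ and $i+j=2t+2$, listed with $i$ decreasing, are the letters of cells $-t,\ldots,t$ at time $t$.
In particular, $c(t+1,t+1)$ is the letter of cell $0$ at time $t$.
\end{proof}

\section{Triangle-free backedge graphs}\label{Section:backedge}

Both of our constructions start from the graphs of Erd\H{o}s~\cite{Erd59}.
It will matter that $N$ below does not depend on $g$.

\begin{lemma}\label{Lemma:host}
For every $\varepsilon>0$ there is an integer $N$ such that, for every $g$, there is a nonempty ordered graph $G$ with girth greater than $g$ and $\alpha(G)\le\varepsilon|V(G)|$ in which every monotone path has length less than $N$.
\end{lemma}
\begin{proof}
Choose an integer $d>8/\varepsilon^2$, and consider the random graph on $n$ vertices with edge probability $d/n$, where $n\to\infty$.
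The expected number of stable sets of size $\lceil\varepsilon n/2\rceil$ is at most $2^n\exp(-d\varepsilon^2n/8+O(1))=o(1)$, and the expected number of cycles of length at most $g$ is bounded.
So with high probability there is no such stable set, there are at most $n/4$ such cycles, and there are at most $dn$ edges.

Delete a vertex from each of these cycles, and delete the at most $n/4$ vertices of degree greater than $8d$.
At least $n/2$ vertices remain, and the remaining graph $G$ has a proper colouring with $N=8d+1$ colours.
Order the vertices by listing the colour classes one after another.
A monotone path then meets each class at most once.
\end{proof}

\begin{lemma}\label{Lemma:acyclic}
Let $D$ be an ordered oriented graph with backedge graph $B$.
Let $B^+$ be obtained from $B$ by adding all pairs that are non-adjacent in $D$.
If $B^+$ is triangle-free, then $\vec{\alpha}(D)\le6\alpha(B)$.
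\end{lemma}
\begin{proof}
Let $A$ be an acyclic set, and let $uv$ be an edge of $B[A]$ with $u<v$.
Every $w\in A$ with $u<w<v$ is adjacent to $u$ or $v$ in $B^+$, since otherwise $u,w,v$ form a cyclic triangle.
As $B^+$ is triangle-free, these vertices $w$ induce a bipartite subgraph of $B$.

Split $A$ into intervals from left to right, ending an interval as soon as it induces a non-bipartite subgraph of $B$.
Each interval induces a $3$-colourable subgraph.
By the previous paragraph, no edge of $B[A]$ passes over a whole interval.
Using two sets of three colours alternately, we obtain $\chi(B[A])\le6$, and so $|A|\le6\alpha(B)$.
\end{proof}

The last lemma will be used to show that all heavy edges in our constructions are backedges.

\begin{lemma}\label{Lemma:forward}
Let $D$ be an ordered oriented graph whose backedge graph $B$ is triangle-free, and let $xy$ be a heavy forward edge.
Then $B$ has a cycle $y\,a_1\,b_1\,x\,b_2\,a_2$ of length six such that $a_1,a_2<x<y<b_1,b_2$ and $a_1b_2\notin E(B)$.
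\end{lemma}
\begin{proof}
Let $W_1\Rightarrow W_2$ be the cyclic triangles in a copy of $H$ with special edge $xy$, and let $w\in W_1\cup W_2$.
Since $y\Rightarrow w\Rightarrow x$, we have $wy\in E(B)$ if $w<y$, and $xw\in E(B)$ if $w>x$.

Each $W_i$ contains a backedge, say with ends $a_i<b_i$.
As $B$ is triangle-free, these ends cannot both precede $y$, and they cannot both follow $x$.
Thus $a_i<x<y<b_i$, and so $a_iy,xb_i\in E(B)$.
Finally, $W_1\Rightarrow W_2$ shows that $a_1b_2$ is a forward edge.
\end{proof}

\section{Forcing a computation along a heavy walk}\label{Section:rules}

Throughout this section and the next, fix an array system $(\Sigma,\#,\star,\delta)$ with array $c$.

\subsection{Labels, ports, and rules}

A \emph{numerical label} is one of the following symbols, each standing for a set of positive integers.
Here $e\in\{0,1\}$, $\gamma\in\Sigma$, and $i,j$ range over the nonnegative integers.
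\begin{gather*}
\lI_1=\{1\},\qquad \lI_2=\{2\},\qquad \lU=\{1,2,3,\ldots\},\qquad
\lC_\gamma=\{4^i+2\cdot4^j: c(i,j)=\gamma\},\\
\lP_e=\{2^i: i\equiv e \!\!\pmod 2\},\qquad \lT_e=\{3\cdot2^i: i\equiv e\!\!\pmod 2\}.
\end{gather*}
Note that the integer $4^i+2\cdot4^j$ determines $(i,j)$.
There is one further label $\lM$, which is not numerical and will record that a path is monotone.
Let $r=|\Sigma|+8$ be the total number of labels.
Assign to the labels $\lA$ distinct \emph{positions} $\pi(\lA)\in\{5,9,\ldots,4r+1\}$, and put
\[
L=8r+5,\qquad K=2L.
\]

A \emph{port} of an oriented graph is a heavy walk of length $L$.
For ports $X=(x_0,\ldots,x_L)$ and $Y=(y_0,\ldots,y_L)$ and a label $\lA$, we write $\lA(X,Y)$ if
\begin{itemize}
\item $x_i$ and $y_{i+1}$ are non-adjacent for every $i\in\{0,\ldots,L-1\}$; and
\item $x_0$ is non-adjacent to both $y_L$ and $y_{\pi(\lA)}$.
\end{itemize}
For numerical $\lA$, the intended meaning is that $Y$ lies $Kn$ steps ahead of $X$ for some $n\in\lA$.
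Observe that $\lA(X,X)$ never holds, because $x_0$ and $x_1$ are adjacent.

We call an oriented graph \emph{lawful} if it obeys the following rules for all $e\in\{0,1\}$, all $\gamma,\gamma'\in\Sigma$, and all choices of the ports that are named.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R:base}
Let $n\in[3]$, and let $X$ and $Y$ be the first and last ports of a heavy walk of length $Kn+L$.
Then $\lA(X,Y)$ for every numerical label $\lA$ with $n\in\lA$.
If $n=1$ and the walk is directed, then also $\lM(X,Y)$.

\item\label{R:power}
Suppose that $\lP_e(X,Y)$, $\lT_e(Y,Z)$, $\lP_{1-e}(X,Y')$, and $\lP_{1-e}(Y',Z)$.
Then $\lP_e(X,Z)$, provided that at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $e=1$;
\item $e=0$, $\lC_\gamma(Y,Z)$, and $\gamma\ne\star$;
\item $\lM(X,Z)$;
\item $\lI_1(X',X)$, $\lI_1(Z',Z)$, and $\lP_e(X',Z')$.
\end{enumerate}

\item\label{R:triple}
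If $\lT_e(X,Y)$, $\lT_e(Y,Z)$, $\lP_0(X,Y')$, and $\lP_1(Y',Z)$, then $\lT_{1-e}(X,Z)$.

\item\label{R:border}
If $\lP_1(X,Y)$ and $\lP_0(Y,Z)$, and at least one of $\lI_2(X,Y)$ and $\lI_1(Y,Z)$ holds, then $\lC_\#(X,Z)$.

\item\label{R:cell}
Suppose that $\lP_1(X,Y)$, $\lT_1(X',X)$, $\lP_1(X',Y)$ and that $\lP_0(Y,Z)$, $\lT_0(Z,Z')$, $\lP_0(Y,Z')$.
If $\lC_\gamma(X,Z')$ and $\lC_{\gamma'}(X',Z)$, then $\lC_{\delta(\gamma,\gamma')}(X',Z')$.

\item\label{R:monotone}
If $\lM(X,Y)$ and $\lM(Y,Z)$, then $\lM(X,Z)$.

\item\label{R:all}
If $\lP_e(X,Y)$, then $\lU(X,Y)$.
If $\lU(X,Y)$, $\lU(Y,Z)$, $\lU(Z,Z')$, and $\lP_e(X,Z')$, then $\lU(X,Z)$.
\end{enumerate}

Rules \ref{R:power} and \ref{R:triple} come from the identities $1+3=2+2$ and $3+3=2+4$.
Rules \ref{R:border} and \ref{R:cell} compute the array.

Let $\F$ consist of $\overline{K_3}$ and, up to isomorphism, all oriented graphs with at most $56L$ vertices that are not lawful.
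This set is finite, and it can be computed from the array system.

\begin{lemma}\label{Lemma:finite}
An oriented graph is $\F$-free if and only if it is $\{\overline{K_3}\}$-free and lawful.
\end{lemma}
\begin{proof}
An edge that is heavy in an induced subdigraph of $D$ is heavy in $D$, and the truth of $\lA(X,Y)$ depends only on the adjacencies between $X$ and $Y$.
So a violation of a rule in an induced subdigraph is also a violation in $D$.

Conversely, a violation in $D$ involves either a heavy walk of length at most $7L$ or at most six ports.
Thus, it involves at most $7L$ heavy edges.
Choosing a witnessing copy of $H$ for each of them gives an induced subdigraph with at most $56L$ vertices that is not lawful.
\end{proof}

\subsection{Bounding the chromatic number}

\begin{theorem}\label{Thm:bounded}
If the array system has only finitely many checkpoints, then $\F$ is heroic.
\end{theorem}
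\begin{proof}
Choose $\ell\ge1$ such that $4^{k+1}\le\ell$ for every checkpoint $k$, and let $D$ be $\F$-free.
By Lemma~\ref{Lemma:heavy}, it is enough to prove that $\chi(\Gamma(D))\le K\ell+L$.

Suppose otherwise.
Then $\Gamma(D)$ has a subgraph with minimum degree at least two and chromatic number greater than $K\ell+L$.
By Theorem~\ref{Thm:GR}, this subgraph contains a directed path of $D$ of length $K\ell+L$.
The minimum degree allows us to extend this path to an infinite heavy walk $w_0,w_1,\ldots$.
For $s\ge0$, let $X_s$ be the port $(w_{Ks},\ldots,w_{Ks+L})$.
By \ref{R:base} and \ref{R:monotone},
\begin{equation}\label{Eq:monotone}
\lM(X_0,X_n)\quad\text{for all } n\in[\ell].
\end{equation}

\begin{claim}\label{Claim:labels}
If $\lA\ne\lU$ is a numerical label and $n\in\lA$, then $\lA(X_s,X_{s+n})$ for all $s\ge0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{Claim:labels}]
We use induction on $n$.
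Rule \ref{R:base} covers $n\le3$, so let $n\ge4$.

\smallskip\noindent\textbf{Case 1.} \emph{$\lA=\lP_e$ and $n=2^{i+2}$.}

We have $n=2^i+3\cdot2^i=2^{i+1}+2^{i+1}$.
By induction, for every $s$, the first four assumptions of \ref{R:power} hold with
\[
X=X_s,\qquad Y=X_{s+2^i},\qquad Y'=X_{s+2^{i+1}},\qquad Z=X_{s+n}.
\]
If $e=1$, then (i) applies, so assume that $i=2k$.
Since $3\cdot2^i=4^k+2\cdot4^k$, the induction hypothesis also gives $\lC_{c(k,k)}(Y,Z)$.
Hence (ii) applies unless $k$ is a checkpoint.

If $k$ is a checkpoint, then $n=4^{k+1}\le\ell$.
By~\eqref{Eq:monotone}, condition (iii) applies when $s=0$.
Condition (iv), with $X'=X_{s-1}$ and $Z'=X_{s+n-1}$, then gives the conclusion for $s=1,2,\ldots$ in turn.

\smallskip\noindent\textbf{Case 2.} \emph{$\lA=\lT_{1-e}$ and $n=3\cdot2^{i+1}$.}

We have $n=3\cdot2^i+3\cdot2^i=2^{i+1}+2^{i+2}$.
One of the last two summands, say $b$, lies in $\lP_0$, and the other lies in $\lP_1$.
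Apply \ref{R:triple} with $X=X_s$, $Y=X_{s+3\cdot2^i}$, $Y'=X_{s+b}$, and $Z=X_{s+n}$.

\smallskip\noindent\textbf{Case 3.} \emph{$\lA=\lC_{c(i,j)}$ and $n=4^i+2\cdot4^j$.}

Let $t=s+2\cdot4^j$.
If $i=0$ or $j=0$, apply \ref{R:border} to $X_s,X_t,X_{s+n}$.
Otherwise, apply \ref{R:cell} with
\[
X'=X_s,\qquad X=X_{t-2\cdot4^{j-1}},\qquad Y=X_t,\qquad Z=X_{t+4^{i-1}},\qquad Z'=X_{s+n},
\]
and with $\gamma=c(i,j-1)$ and $\gamma'=c(i-1,j)$.
In both cases, every assumption of the rule concerns two ports whose indices differ by less than $n$, and it holds by induction.
\end{proof}

\begin{claim}\label{Claim:all}
We have $\lU(X_s,X_{s+n})$ for all $s\ge0$ and $n\ge1$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{Claim:all}]
We use induction on $n$.
If $n$ is a power of two, use Claim~\ref{Claim:labels} and the first part of \ref{R:all}.
Otherwise, choose a power of two $b$ with $n<b<2n$.
The integers $1$, $n-1$, and $b-n$ all lie in $[n-1]$.
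By the induction hypothesis and Claim~\ref{Claim:labels}, the second part of \ref{R:all} applies to $X_s,X_{s+1},X_{s+n},X_{s+b}$.
\end{proof}

Since $D$ has only finitely many ports, there are $s<t$ with $X_s=X_t$.
Claim~\ref{Claim:all} now gives $\lU(X_s,X_s)$, which is impossible.
\end{proof}

\section{Completing the proof of Theorem~\ref{Thm:gap}}\label{Section:construction}

In this section we prove the converse of Theorem~\ref{Thm:bounded} in a strong form.

\begin{theorem}\label{Thm:unbounded}
If the array system has infinitely many checkpoints, then for every $\varepsilon>0$ there is a nonempty $\F$-free oriented graph $D$ with $\vec{\alpha}(D)\le6\varepsilon|V(D)|$.
\end{theorem}

Given $\varepsilon$, take $N$ from Lemma~\ref{Lemma:host}.
Choose a checkpoint $k$ such that
\[
m=3\cdot4^k\ge N,
\]
and then take $G$ from Lemma~\ref{Lemma:host} with girth greater than $10Km$.
Every non-backtracking walk of length at most $5Km$ in $G$ is then the unique shortest path between its ends.
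Write $d(u,v)$ for the distance in $G$.

We define $D$ on the ordered set $V(G)$.
Each edge of $G$ becomes a backedge.
Two vertices $u,v$ are non-adjacent if, for some $n\in[m]$, one of the following holds:
\begin{itemize}
\item $d(u,v)=Kn+1$ or $d(u,v)=Kn+L$;
\item $d(u,v)=Kn+\pi(\lA)$ for a numerical label $\lA$ with $n\in\lA$; or
\item $d(u,v)=Kn+\pi(\lM)$, and the shortest path from $u$ to $v$ is monotone.
\end{itemize}
Every other pair is joined by a forward edge.

\begin{lemma}\label{Lemma:basic}
The oriented graph $D$ is $\{\overline{K_3}\}$-free, $\vec{\alpha}(D)\le6\varepsilon|V(D)|$, and every heavy edge of $D$ is a backedge.
\end{lemma}
\begin{proof}
The ends of a backedge or of a non-adjacent pair are at an odd distance of at most $Km+L$.
A triangle of such pairs would give a closed walk of odd length at most $6Km$ in $G$, contrary to the girth.
This proves the first assertion, and the second follows from Lemma~\ref{Lemma:acyclic}.
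The third follows from Lemma~\ref{Lemma:forward}, since $G$ has no cycle of length at most six.
\end{proof}

In particular, every port is a path of $G$.
For ports $X,Y$ and $n\ge1$, write $X\prec_nY$ if $G$ has a non-backtracking walk of length $Kn+L$ that starts with $x_0,\ldots,x_{L-1}$ and ends with $y_1,\ldots,y_L$.
Gluing two such walks along $y_1,\ldots,y_{L-1}$ shows that
\begin{equation}\label{Eq:add}
X\prec_nY\text{ and }Y\prec_{n'}Z\quad\Longrightarrow\quad X\prec_{n+n'}Z .
\end{equation}
If $X\prec_nY$ and $n\le3m$, then $d(x_0,y_L)=Kn+L$.
Hence
\begin{equation}\label{Eq:unique}
X\prec_nY\text{ and }X\prec_{n'}Y\text{ with }n,n'\le3m\quad\Longrightarrow\quad n=n'.
\end{equation}

The next lemma shows that the labels have their intended meaning for \emph{all} pairs of ports in $D$.

\begin{lemma}[Decoding Lemma]\label{Lemma:decode}
Let $X,Y$ be ports of $D$.
\begin{enumerate}
\item For a numerical label $\lA$, we have $\lA(X,Y)$ if and only if $X\prec_nY$ for some $n\in\lA\cap[m]$.
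\item We have $\lM(X,Y)$ if and only if $X\prec_nY$ for some $n\in[m]$ and the shortest path from $x_0$ to $y_{\pi(\lM)}$ is monotone.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X\prec_nY$ with $n\in[m]$, then $d(x_i,y_{i+1})=Kn+1$ for $0\le i<L$, and $d(x_0,y_j)=Kn+j$ for $j\in[L]$.
For such ports, both statements follow from the definition of $D$.
It remains to show that if $\lA(X,Y)$ holds for any label $\lA$, then $X\prec_nY$ for some $n\in[m]$.

The distance between any two non-adjacent vertices belongs to
\[
S=\bigl\{Kn+j: n\in[m],\ j\in\{1,5,\ldots,4r+1\}\cup\{L\}\bigr\}.
\]
Elements of $S$ with different values of $n$ differ by at least $L+1$.
Therefore, distinct elements of $S$ differ by at least $4$, and two elements that differ by exactly $L-1$ are $Kn+1$ and $Kn+L$ for some $n\in[m]$.

Since $2L<d(x_0,y_1)\le Km+L$, the paths $x_0\cdots x_{L-1}$ and $y_1\cdots y_L$ are disjoint.
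Together with a shortest path from $x_0$ to $y_1$, they form a connected subgraph with at most $3Km$ edges.
This subgraph is a tree, and distances in it agree with distances in $G$.
Let $x_s$ and $y_{t+1}$ be the ends of the path that links our two paths in this tree, and let $h$ be its length.
Then
\[
d(x_i,y_{i+1})=h+|i-s|+|i-t|\qquad(0\le i<L).
\]
These numbers all lie in $S$, and consecutive ones differ by at most $2$.
So they have a common value $d_0$, which forces $\{s,t\}=\{0,L-1\}$.

Suppose that $s=0$ and $t=L-1$.
Then $d(x_0,y_j)=d_0-j+1$ for $j\in[L]$.
Taking $j=1$ and $j=L$ shows that $d_0=Kn+L$ for some $n$.
Thus $d(x_0,y_{\pi(\lA)})=Kn+L+1-\pi(\lA)$.
This is not in $S$, because $4r+1<L+1-\pi(\lA)<L$, and we have a contradiction.

Hence $s=L-1$ and $t=0$, so $d(x_0,y_j)=d_0+j-1$ for $j\in[L]$.
Taking $j=1$ and $j=L$ now gives $d_0=Kn+1$ for some $n\in[m]$.
The path from $x_0$ to $y_L$ shows that $X\prec_nY$.
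\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:unbounded}]
By Lemmas~\ref{Lemma:finite} and~\ref{Lemma:basic}, we only need to check that $D$ is lawful.
We use Lemma~\ref{Lemma:decode},~\eqref{Eq:add}, and~\eqref{Eq:unique} throughout, together with two arithmetical facts.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A:binary} If $i\equiv j\pmod2$, and $2^i+3\cdot2^j$ or $3\cdot2^i+3\cdot2^j$ is a sum of at most two powers of two, then $i=j$.
Indeed, for $i\ne j$ these numbers have three and four nonzero binary digits, respectively.
\item\label{A:range} If $a\in\lP_0\cap[m]$ and $b\in\lP_1\cap[m]$, then $a+b\le4^k+2\cdot4^k=m$.
\end{enumerate}

\noindent\textbf{Rule \ref{R:base}.}
The given walk shows that $X\prec_nY$, and $n\le3\le m$.
A directed heavy walk consists of backedges, so it is monotone.

\smallskip\noindent\textbf{Rule \ref{R:power}.}
Through $Y$ we get $X\prec_nZ$, where $n=2^i+3\cdot2^j$ and $i\equiv j\equiv e\pmod 2$.
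Through $Y'$ we see that $n$ is a sum of two powers of two.
By \ref{A:binary}, $i=j$ and $n=2^{i+2}\in\lP_e$.
It remains to show that $n\le m$.
Since $3\cdot2^i\le m$, we have $i\le2k$, and $n\le m$ holds unless $i=2k$.

Condition (i) excludes $i=2k$ by parity.
Condition (ii) excludes it because $3\cdot4^k\in\lC_\gamma$ only for $\gamma=c(k,k)=\star$.
Under (iii), we have $X\prec_{n'}Z$ for some $n'\le m$, so $n=n'\le m$.
Under (iv), we have $X'\prec_{n'}Z'$ for some $n'\le m$.
Then $X'\prec_{n'+1}Z$ and $X'\prec_{1+n}Z$, so again $n=n'\le m$.

\smallskip\noindent\textbf{Rule \ref{R:triple}.}
Here $X\prec_nZ$, where $n=3\cdot2^i+3\cdot2^j$ and $i\equiv j\equiv e\pmod 2$.
Moreover, $n$ is the sum of an element of $\lP_0\cap[m]$ and an element of $\lP_1\cap[m]$.
So $n=3\cdot2^{i+1}\in\lT_{1-e}$ by \ref{A:binary}, and $n\le m$ by \ref{A:range}.

\smallskip\noindent\textbf{Rule \ref{R:border}.}
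Here $X\prec_nZ$, where $n=4^i+2\cdot4^j$ and $i=0$ or $j=0$.
So $n\in\lC_\#$, and $n\le m$ by \ref{A:range}.

\smallskip\noindent\textbf{Rule \ref{R:cell}.}
Let $X\prec_{2\cdot4^j}Y$ and $Y\prec_{4^i}Z$.
By \ref{A:binary}, we have $X'\prec_{2\cdot4^{j+1}}Y$ and $Y\prec_{4^{i+1}}Z'$.
Hence $\gamma=c(i+1,j)$ and $\gamma'=c(i,j+1)$.
It follows that $X'\prec_nZ'$ with $n=4^{i+1}+2\cdot4^{j+1}\in\lC_{\delta(\gamma,\gamma')}$, and $n\le m$ by \ref{A:range}.

\smallskip\noindent\textbf{Rule \ref{R:monotone}.}
We have $X\prec_nZ$ for some $n\le2m$.
The monotone paths from $x_0$ to $y_{\pi(\lM)}$ and from $y_0$ to $z_{\pi(\lM)}$ both pass from $y_1$ to $y_2$.
So both are increasing or both are decreasing, and the glued path from $x_0$ to $z_{\pi(\lM)}$ is monotone.
Its length is less than $N\le m$, which gives $n\le m$.

\smallskip\noindent\textbf{Rule \ref{R:all}.}
The first part is immediate.
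For the second, let $X\prec_aY\prec_bZ\prec_{b'}Z'$ with $a,b,b'\in[m]$.
By $\lP_e(X,Z')$ and~\eqref{Eq:unique}, we have $a+b+b'\le m$.
Hence $X\prec_{a+b}Z$ with $a+b\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:gap}]
Compute an array system from $\mathcal{M}$ by Lemma~\ref{Lemma:array}, and output the set $\F$ of Section~\ref{Section:rules}.
Theorems~\ref{Thm:bounded} and~\ref{Thm:unbounded} give the two assertions.
\end{proof}

\section{Proof of Theorem~\ref{Thm:tournaments}}\label{Section:tournaments}

Let $p\ge2$.
We call a tournament $T$ \emph{$p$-periodic} if every directed path $v_0v_1\cdots v_{p+1}$ of heavy edges satisfies
\[
v_0v_{p+1}\in E(T)\qquad\text{and}\qquad v_jv_0\in E(T)\ \text{ for } 2\le j\le p .
\]
Let $\F_p$ consist of all tournaments with at most $8(p+1)$ vertices that are not $p$-periodic, up to isomorphism.
As in Lemma~\ref{Lemma:finite}, a tournament is $\F_p$-free if and only if it is $p$-periodic.

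\begin{lemma}\label{Lemma:periodic}
For every $p\ge2$ and $\varepsilon>0$, there is a nonempty $p$-periodic tournament $T$ with $\vec{\alpha}(T)\le6\varepsilon|V(T)|$.
\end{lemma}
\begin{proof}
Take $N$ and $G$ from Lemma~\ref{Lemma:host}, with girth greater than $6N$.
Any two vertices of $G$ are joined by at most one monotone path.
Let $B$ be the ordered graph on $V(G)$ in which two vertices are adjacent if this path exists and has length congruent to $1$ modulo $p$.
Let $T$ be the tournament with backedge graph $B$.
Since $1+1\not\equiv1\pmod p$, the graph $B$ is triangle-free.
It contains $G$, so Lemma~\ref{Lemma:acyclic} gives the bound on $\vec{\alpha}(T)$.

\begin{claim}\label{Claim:back}
Every heavy edge of $T$ is a backedge.
\end{claim}
\begin{proof}[Proof of Claim~\ref{Claim:back}]
Suppose that $xy$ is a heavy forward edge, and take $a_1,a_2,b_1,b_2$ from Lemma~\ref{Lemma:forward}.
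For $i\in[2]$, the graph $G$ has increasing paths from $a_i$ to $y$, from $a_i$ to $b_i$, and from $x$ to $b_i$, all of length congruent to $1$ modulo $p$.
The union $Q$ of these six paths is connected and has fewer than $6N$ edges, so it is a tree.

Direct each edge of $Q$ towards its later end, and choose $h:V(Q)\to\mathbb{Z}$ that increases by $1$ along every edge.
The sequences $x,b_1,a_1,y$ and $a_1,y,a_2,b_2$ show that
\[
h(y)-h(x)\equiv h(b_2)-h(a_1)\equiv1-1+1=1\pmod p .
\]
Neither $xy$ nor $a_1b_2$ is an edge of $B$.
Hence $Q$ has no directed path from $x$ to $y$, and none from $a_1$ to $b_2$.

It follows that the path from $a_1$ to $b_2$ in $Q$ traverses some edge $f$ against its direction.
Let $Q^-$ and $Q^+$ be the components of $Q-f$ containing the tail and the head of $f$, respectively.
Then $a_1\in V(Q^+)$ and $b_2\in V(Q^-)$.
No directed path leads from $Q^+$ to $Q^-$, so $y,b_1\in V(Q^+)$ and $x,a_2\in V(Q^-)$.
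Thus, the directed paths from $x$ to $b_1$ and from $a_2$ to $y$ both use $f$.
Switching from the first to the second at $f$ gives a directed path from $x$ to $y$, a contradiction.
\end{proof}

Let $v_0\cdots v_{p+1}$ be a directed path of heavy edges.
By Claim~\ref{Claim:back}, for each $j\in[p+1]$ the graph $G$ has a decreasing path from $v_0$ to $v_j$ of length congruent to $j$ modulo $p$.
So $v_0v_j\in E(T)$ exactly when $j\equiv1\pmod p$, and $T$ is $p$-periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:tournaments}]
Since $\chi(T)\ge|V(T)|/\vec{\alpha}(T)$, Lemma~\ref{Lemma:periodic} shows that no $\F_p$ is heroic for tournaments.

Let $p<q$, and let $T$ be both $p$-periodic and $q$-periodic.
A directed path $v_0\cdots v_{q+1}$ of heavy edges would satisfy both $v_0v_{p+1}\in E(T)$ and $v_{p+1}v_0\in E(T)$, so there is no such path.
By Theorem~\ref{Thm:GR} and Lemma~\ref{Lemma:heavy}, we get $\chi(T)\le c_0(q+1)$.
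Thus, $\F_p\cup\F_q$ is heroic for tournaments.

Finally, suppose that classes $\mathcal{C}_1,\ldots,\mathcal{C}_t$ as in the statement exist.
Each $\F_p$ is disjoint from one of them, so there are $p\ne q$ such that $\F_p$ and $\F_q$ are disjoint from the same class.
Then $\F_p\cup\F_q$ is disjoint from that class as well, a contradiction.
\end{proof}

\section{Applications: Recognition, Obstructions, and Acyclic Sets}\label{Section:applications}

We use the following classical facts; see~\cite{Soa87}.
The set of Turing machines that halt on only finitely many inputs is $\Sigma^0_2$-complete.
A $\Sigma^0_2$-complete set is not $\Pi^0_2$, whereas computably enumerable sets and their complements are $\Pi^0_2$.

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
A finite set $\F$ is heroic if and only if there is an integer $b$ such that every oriented graph either contains a member of $\F$ or has chromatic number at most $b$.
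This is a $\Sigma^0_2$ condition.
Since $\chi(D)\ge|V(D)|/\vec{\alpha}(D)$, the set produced in Theorem~\ref{Thm:gap} is heroic exactly when $\mathcal{M}$ halts on only finitely many inputs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:applications}]
If (a) or (b) failed, then being heroic would be a $\Pi^0_2$ property, contrary to Theorem~\ref{Thm:main}.

Suppose that a function $f$ as in (c) exists.
Then $\F$ fails to be heroic exactly when some $\F$-free $D$ has $\chi(D)>f(\F)$.
Searching through all pairs $(\F,D)$ would enumerate the sets that are not heroic, contrary to (a).

The property in (d) is $\Sigma^0_2$, since $\varepsilon$ can be taken to be rational, and it is $\Sigma^0_2$-hard by Theorem~\ref{Thm:gap}.
\end{proof}

\end{document}
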